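# SHARP TIME HORIZONS FOR ADAPTIVE MIXTURES OF IMPORTANCE SAMPLING SCHEMES

Claude

*Autonomous unpublished manuscript*

Douc, Guillin, Marin and Robert proved that the Rao–Blackwellized $D$-kernel population Monte Carlo algorithm finds the Kullback-optimal mixture when the sample size $N$ goes to infinity first and the number of iterations $t$ second. We determine when the two limits can be taken together. If the kernels are only assumed positive, convergence holds for every model if and only if $\log t_N=O(\sqrt{\log N})$. Under the full hypotheses of the original theorem, the condition becomes $\log t_N=o(\sqrt{\log N\log\log N})$. For importance weights with a moment of order $1+s$, it is $t_N\le N^{s+o(1)}$. Throughout these ranges, a central limit theorem holds with the variance of the Kullback-optimal mixture. We also find the exact ranges for the law of large numbers under the first two sets of hypotheses, and show that a vanishing safeguard removes every restriction on $t_N$.

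## 1. Introduction.

1.1. *Two limits.* Population Monte Carlo (PMC) [4] repeats sampling and resampling in order to learn an importance distribution. In the version analyzed by Douc, Guillin, Marin and Robert [10], the proposal is a mixture of $D$ fixed Markov kernels, whose weights are re-estimated at each iteration from $N$ points. For each fixed $t$, they prove a law of large numbers (LLN), a central limit theorem (CLT), and the convergence of the weights to the $t$th iterate of a deterministic map. They also show that these iterates tend to the Kullback optimum.

Optimality therefore requires $t\to\infty$, while the stochastic results require $t$ to be fixed. The limits cannot be exchanged. Indeed, if the target density is positive, each iteration has probability at least $D^{1-N}$ of using a single kernel, and the other kernels are then lost forever. The question is how many iterations a sample of size $N$ can sustain.

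1.2. *Long runs in adaptive settings.* The extension of [10] by Cappé et al. [3] also keeps $t$ fixed. The deterministic recursion is well understood through the work of Cover [5] and Csiszár and Tusnády [6]; see Zhao [15] for its rate. Daudel, Douc and Portier [7] study related recursions for $\alpha$-divergences, including a stochastic mirror descent.

Limits in $t$ are known for other samplers. Marin, Pudlo and Sedki [12] use growing sample sizes, moment conditions, and a parameter that is a fixed expectation under the target. Portier and Delyon [14] obtain the oracle variance when the proposals converge. Akyildiz and Míguez [1] give rates for gradient updates in exponential families. Time-uniform bounds for Feynman–Kac particle systems hold under mixing conditions [9] or Lyapunov conditions [8], without adaptation of mixture weights. The proof in [8], like ours, keeps a fraction of the population in a favorable set. We know of no earlier explicit range of joint convergence for the algorithm of [10].

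1.3. *Plan and objectives.* We give necessary and sufficient conditions on $t_N$ for the unmodified algorithm. Informally, the unusual scale $\exp\sqrt{\log N}$ arises as follows. A single large importance weight can move most of the population to points from which some kernels perform badly. The logarithm of the inverse fraction of remaining points then behaves like a random walk with negative drift. The loss in the logarithm of a mixture weight is the *area* under its excursion, and an area of order $\log N$ extinguishes a kernel. Such areas are known to have tails of the form $e^{-c\sqrt a}$ for light-tailed walks [2, 13]. We prove the version needed here in Appendix A.

Section 2 states the results and Section 3 proves the LLN. Section 4 reduces optimality to a tightness property, which is established in Section 5. Section 6 shows that the ranges cannot be enlarged.

## 2. Population Monte Carlo.

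2.1. *The framework.* A *model* consists of a target $\pi$, Markov kernels $Q_1,\dots,Q_D$ and an initial proposal $\nu_0$ with $\pi\ll\nu_0$. They have densities $\pi(y)$, $q_d(x,y)$ and $\nu_0(y)$ with respect to a $\sigma$-finite measure. Let $\mathscr S$ be the simplex of $\mathbb R^D$, let $u$ be its center, and put $\bar\pi=\pi\otimes\pi$. For $\pi(y)>0$, set
$$r_d(x,y)=\frac{q_d(x,y)}{\pi(y)},\qquad r_\alpha=\sum_d\alpha_dr_d,\qquad r_{\min}=\min_d r_d,\qquad \rho_d(\alpha)=\frac{\alpha_dr_d}{r_\alpha}.$$
We consider the following conditions, the first two being those of [10].

- (A1) $r_{\min}>0$, $\bar\pi$-almost everywhere.
- (A2) $\bar\pi(|\log q_d|)<\infty$ for all $d$.
- (M$_s$) $\bar\pi(r_d^{-s})<\infty$ for all $d$, where $s>0$.

Condition (A1) is always in force. Condition (M$_s$) says that the importance weights of each kernel have a moment of order $1+s$.

RAO–BLACKWELLIZED $D$-KERNEL PMC ALGORITHM. At step $-1$, draw $x_1,\dots,x_N$ independently from $\nu_0$, set $\omega_i=(\pi/\nu_0)(x_i)$, and put $\alpha_0=u$. At step $t\ge0$, draw $N$ independent triples $(\tilde x_i,K_i,x_i)$ from $\eta_t(dx)\,\alpha_{t,d}\,Q_d(x,dy)$, and set $\omega_i=1/r_{\alpha_t}(\tilde x_i,x_i)$, with $\omega_i=0$ if $\pi(x_i)=0$. Define
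$$\Gamma_t=\frac1N\sum_i\omega_i\delta_{x_i},\qquad Z_t=\Gamma_t(1),\qquad \eta_{t+1}=\frac{\Gamma_t}{Z_t}\qquad(t\ge-1),$$
$$\Gamma_t^d=\frac1N\sum_i\omega_i\mathbb I_{\{K_i=d\}},\qquad \alpha_{t+1,d}=\frac{\Gamma^d_t}{Z_t}\qquad(t\ge0).$$

This is the algorithm of [10, Section 5.1], with $\alpha_t$ denoting their $\alpha^{t+1,N}$. We call $\tilde x_i$ the *parent* and $K_i$ the *label* of $x_i$. If $Z_t=0$, the state is left unchanged. If $Z_{-1}=0$, we take for $\eta_0$ the Dirac mass at a fixed $x$ such that $r_{\min}(x,\cdot)>0$ $\pi$-a.e. Almost surely, all parents have this last property. Hence, if $\mathcal F_t$ is generated by the steps before $t$,
$$\mathbb E[\omega_1f(\tilde x_1,K_1,x_1)\mid\mathcal F_t]=\sum_d\iint\rho_d(\alpha_t)(x,y)\,f(x,d,y)\,\eta_t(dx)\pi(dy).\tag{1}$$
In particular $\mathbb E[\Gamma_t(f)\mid\mathcal F_t]=\pi(f)$, which also holds for $t=-1$.

We shall often use Chernoff's bounds. If $\bar Y$ is the average of $N$ i.i.d. variables in $[0,b]$, $m\le\mathbb E\bar Y\le m'$ and $0<\iota\le1$, then
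$$\mathbb P(\bar Y<(1-\iota)m)\le e^{-\iota^2Nm/(2b)},\qquad \mathbb P(\bar Y>(1+\iota)m')\le e^{-\iota^2Nm'/(3b)}.\tag{2}$$
The letters $c,C$ denote positive constants depending on the model. We always take $N$ large, and limits of random variables are in probability.

2.2. *The criterion.* Put $\mathcal E(\alpha)=\bar\pi(\log(r_\alpha/r_u))$. Under (A2), this differs from the criterion of [10] by a constant, but it is defined without (A2). It is concave, vanishes at $u$, and has an integrand bounded above by $\log D$. By Fatou's lemma it is upper semicontinuous.

Strict concavity of the logarithm shows that all maximizers give the same function $r_\alpha$ almost everywhere. Their set $\mathscr S^{\max}$ is thus the intersection of $\mathscr S$ with an affine subspace, that is, a polytope. We do not assume that it is a single point. Let $\mathcal V$ be its set of vertices and $r_*=\min_{v\in\mathcal V}r_v$. The excess Kullback divergence is
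$$\Delta(\alpha)=\max\mathcal E-\mathcal E(\alpha)=\bar\pi(\log(r_*/r_\alpha)).$$
It is lower semicontinuous and vanishes exactly on $\mathscr S^{\max}$.

2.3. *Main results.* For a deterministic sequence $(t_N)$, consider three properties.

**(L)** $\eta_{t_N}(h)\to\pi(h)$ for every $h\in L^1(\pi)$.

**(W)** $\Delta(\alpha_{t_N})\to0$, and hence $\operatorname{dist}(\alpha_{t_N},\mathscr S^{\max})\to0$.

**(C)** If $h\in L^1(\pi)$ and $\sigma_*^2=\iint\{h(y)-\pi(h)\}^2\,r_*(x,y)^{-1}\,\bar\pi(dx,dy)<\infty$, then
$$\sqrt N\{\eta_{t_N}(h)-\pi(h)\}\rightsquigarrow\mathcal N(0,\sigma_*^2).$$
If also $\pi(h^2)<\infty$, the average over $N$ points resampled from $\eta_{t_N}$ obeys the same CLT with variance $\sigma_*^2+\mathbb V_\pi(h)$.

THEOREM 2.1. *Let $t_N\to\infty$. In each row below, (W) holds for every model of the class if and only if $(t_N)$ satisfies the stated condition. Under that condition, (L) and (C) hold as well.*

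| | Class of models | Condition |
|---|---|---|
| (i) | (A1) | $\log t_N=O(\sqrt{\log N})$ |
| (ii) | (A1) and (A2) | $\log t_N=o(\sqrt{\log N\log\log N})$ |
| (iii) | (A1), with $Q_d(x,\cdot)$ independent of $x$ | $\log t_N=o(\log N)$ |
| (iv) | (M$_s$), for a given $s>0$ | $\limsup\,\log t_N/\log N\le s$ |

Consistency of the estimates lasts much longer than optimality of the weights.

THEOREM 2.2. *Property (L) holds for every model satisfying (A1) if and only if $t_N=O(N)$. It holds for every model satisfying (A1) and (A2) if and only if $t_N=O(N\log N)$.*

The restrictions disappear if the defensive mixture idea of Hesterberg [11] is applied both to the labels and to the parents.

THEOREM 2.3. *Let $\lambda=\lambda_N\to0$ with $\lambda_N\ge N^{-1/10}$. At each step $t\ge0$, draw and weight the triples using*
$$\hat\eta_t=(1-\lambda)\eta_t+\lambda\eta_0,\qquad\hat\alpha_t=(1-\lambda)\alpha_t+\lambda u$$
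*in place of $(\eta_t,\alpha_t)$. Under (A1) alone, (L), (C) and $\Delta(\hat\alpha_{t_N})\to0$ hold for every sequence $t_N\to\infty$.*

## 3. The law of large numbers.

3.1. *Good parents.* For $\delta>0$ and $0<\theta<1$, define
$$G(\delta,\theta)=\big\{x:\ \pi\{y:r_{\min}(x,y)<\delta\}\le\theta\big\},\qquad \varepsilon_N(\theta)=1-\pi\big(G(N^{-1/4},\theta)\big).$$

LEMMA 3.1. *For each $\theta$, $\varepsilon_N(\theta)\to0$. It is $o(1/\log N)$ under (A2), $O(N^{-s/4})$ under (M$_s$), and eventually zero if the kernels do not depend on $x$.*

PROOF. Markov's inequality gives $\varepsilon_N(\theta)\le\theta^{-1}\bar\pi(r_{\min}<N^{-1/4})$, which proves the first and third claims. The last is immediate from (A1).

For the second, $r_{\min}<N^{-1/4}$ forces $\pi(y)>N^{1/8}$ or $\min_dq_d(x,y)<N^{-1/8}$. The former event does not involve $x$ and eventually has probability at most $\theta/2$. The latter has $\bar\pi$-probability $o(1/\log N)$ by (A2). Apply Markov's inequality again. □

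Call a sequence of random measures $\eta^N$ *dominated* if $\eta^N(f_N)\to0$ whenever $f_N\ge0$ and $\pi(f_N)\to0$. This holds if there are events $S_N$ with $\mathbb P(S_N)\to1$ and $\mathbb E[\eta^N(f);S_N]\le C\pi(f)$ for all $f\ge0$.

LEMMA 3.2. *If $\eta_{t_N}$ is dominated, then, for $h\in L^1(\pi)$ and all $d$,*
$$\Gamma_{t_N}(h)\to\pi(h),\qquad \Gamma^d_{t_N}-(\eta_{t_N}\otimes\pi)(\rho_d(\alpha_{t_N}))\to0.$$
*In particular, (L) holds at times $t_N+1$.*

PROOF. Let $E_N=\{(x,y):r_{\min}(x,y)\ge N^{-1/4},\ |h(y)|\le N^{1/4}\}$ and $f_N(x)=\int|h(y)|\,\mathbb I_{E_N^c}(x,y)\,\pi(dy)$. Then $\pi(f_N)\to0$, so $\eta_{t_N}(f_N)\to0$.

By (1), the pairs outside $E_N$ contribute to $\Gamma_{t_N}(h)$ a term of conditional absolute mean at most $\eta_{t_N}(f_N)$. The other summands are bounded by $N^{1/2}$. Their contribution has conditional variance at most $N^{-1/2}\pi(|h|)$, and conditional mean within $\eta_{t_N}(f_N)$ of $\pi(h)$. The proof for $\Gamma^d$ is the same, with $h=1$ and the factor $\mathbb I_{\{K_i=d\}}$. □

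3.2. *Survival of the population.* The sufficiency in Theorem 2.2 follows from the two lemmas and the next result, applied at times $t_N-1$.

PROPOSITION 3.3. *If $t_N\le N^2$ and $t_N\varepsilon_N(1/4)=o(N)$, then $\eta_{t_N}$ is dominated.*

PROOF. Fix $\delta_0$ such that $H=G(\delta_0,1/4)$ has $\pi(H)\ge3/4$. Let $G=G(N^{-1/4},1/4)\supset H$ and $\varepsilon=\varepsilon_N(1/4)\le1/16$. Put $U_t=0$ if $\eta_t(G)\ge1/2$, and $U_t=1/\eta_t(H)$ otherwise. Say that step $t$ *succeeds* if $\Gamma_t(H)\ge1/(8+4U_t)$.

For $x\in G$, the set $\{y\in H:r_{\min}(x,y)\ge N^{-1/4}\}$ has $\pi$-mass at least $1/2$. For $x\in H$, the same is true with $\delta_0$ in place of $N^{-1/4}$. Keep only the former pairs if $U_t=0$, and only the latter otherwise. By (1) and (2), the conditional probability that step $t$ does not succeed is at most
$$e^{-N^{3/4}/32}+\mathbb I_{\{U_t>0\}}e^{-\delta_0N/(16U_t)}\le e^{-N^{3/4}/32}+\frac{16U_t}{\delta_0N}.$$

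Let $S_t$ be the event that $\eta_0(H)\ge1/2$, $Z_{-1}\ge1/2$, and steps $0,\dots,t-1$ succeed. If $\eta_{t+1}(G)<1/2$, then $Z_t<2\Gamma_t(G^c)$. Hence, on $S_{t+1}$,
$$U_{t+1}\le8\Gamma_t(G^c)(2+U_t).$$
The numbers $a_t=\mathbb E[U_t;S_t]$ thus satisfy $a_0=0$ and $a_{t+1}\le8\varepsilon(2+a_t)$, so $a_t\le32\varepsilon$. It follows that
$$\mathbb P(S_{t_N}^c)\le o(1)+t_N\big(e^{-N^{3/4}/32}+C\varepsilon/N\big)\to0.$$
Finally, $\eta_{t+1}\le(8+4U_t)\Gamma_t$ on $S_{t+1}$, and $\eta_0\le2\Gamma_{-1}$ on $S_0$. Therefore $\mathbb E[\eta_t(f);S_t]\le16\pi(f)$ for all $t$ and $f\ge0$. □

## 4. The Kullback divergence.

4.1. *A Lyapunov function.* The exact update is $F_d(\alpha)=\bar\pi(\rho_d(\alpha))$, which is continuous on $\mathscr S$. Put $R_d(\alpha)=\bar\pi(r_d/r_\alpha)\in(0,\infty]$ and
$$V(\alpha)=\min_{v\in\mathcal V}\ \sum_{d:\,v_d>0}v_d\log(1/\alpha_d).$$
This function is continuous from $\mathscr S$ to $[0,\infty]$. It is finite on $\mathscr S^{\max}$, since every point of that set dominates a positive multiple of a vertex. Let $v_0$ be the smallest positive coordinate of any vertex. If $V(\alpha)\le a$ and $v$ attains the minimum, then
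$$\alpha_d\ge e^{-a/v_0}\ \text{ whenever }v_d>0,\qquad\text{and so}\qquad r_\alpha\ge e^{-a/v_0}r_*.\tag{3}$$
By dominated convergence, $\Delta$ is therefore continuous on the compact set $\{V\le a\}$.

The next lemma is essentially due to [5, 6]. We prove it because (A2) is not assumed.

LEMMA 4.1. *For $\alpha\in\mathscr S$ and $v\in\mathcal V$, $\sum_dv_d\log R_d(\alpha)\ge\Delta(\alpha)$. Moreover, $\Delta(F^k(\alpha))\le V(\alpha)/k$ for $k\ge1$.*

PROOF. If $v_d>0$, then $r_d/r_v\le1/v_d$. Differentiating $\mathcal E$ at $v$ along the line through the $d$th corner of $\mathscr S$ gives $\bar\pi(r_d/r_v)=1$. Jensen's inequality for the probability measure $(r_d/r_v)\bar\pi$ yields
$$\log R_d(\alpha)\ge\bar\pi\big((r_d/r_v)\log(r_v/r_\alpha)\big).$$
Multiplying by $v_d$ and summing proves the first claim.

If $V(\alpha)<\infty$, it follows that $V(F(\alpha))\le V(\alpha)-\Delta(\alpha)$. Also, with sums over $\alpha_d>0$,
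$$\Delta(\alpha)-\Delta(F(\alpha))=\bar\pi\Big(\log\sum_d\rho_d(\alpha)R_d(\alpha)\Big)\ge\sum_dF_d(\alpha)\log\frac{F_d(\alpha)}{\alpha_d}\ge0.$$
Hence $k\Delta(F^k(\alpha))\le\sum_{j<k}\Delta(F^j(\alpha))\le V(\alpha)$. □

4.2. *From tightness to optimality.*

PROPOSITION 4.2. *Let $t_N\to\infty$. Suppose that $\eta_{t_N-k}$ is dominated for each fixed $k\ge0$, and that*
$$\lim_{a\to\infty}\ \sup_k\ \limsup_N\ \mathbb P(V(\alpha_{t_N-k})>a)=0.$$
*Then (L), (W) and (C) hold.*

PROOF. Lemma 3.2 gives (L) at all times $t_N-k$. Suppose that $\psi_\alpha(x,y)$ has a $\bar\pi$-integrable envelope and is continuous in $\alpha$, over a compact set, whenever $r_{\min}(x,y)>0$. Then
$$\sup_\alpha|(\eta_{t_N-k}\otimes\pi-\bar\pi)(\psi_\alpha)|\to0.\tag{4}$$
Indeed, cover the compact set by finitely many balls on which the oscillation of $\psi$ has small $\bar\pi$-integral. Then apply (L) to the $y$-integrals of these oscillations and of the functions at the centers.

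With $\psi_\alpha=\rho_d(\alpha)$, (4) and Lemma 3.2 give $\alpha_{t_N-k+1}-F(\alpha_{t_N-k})\to0$. By uniform continuity of $F$,
$$\alpha_{t_N}-F^k(\alpha_{t_N-k})\to0.$$
Lemma 4.1 bounds $\Delta(F^k(\alpha_{t_N-k}))$ by $V(\alpha_{t_N-k})/k$. Let $N$ and then $k$ tend to infinity. Since $\Delta$ is bounded away from zero outside each neighborhood of $\mathscr S^{\max}$, we get $\operatorname{dist}(\alpha_{t_N},\mathscr S^{\max})\to0$. Continuity of $\Delta$ on the sets $\{V\le a\}$ gives (W). The same argument applies at times $t=t_N-1$.

For (C), put $\bar h=h-\pi(h)$. Given $\mathcal F_t$, the variables $\omega_i\bar h(x_i)$ are i.i.d. and centered, with variance $(\eta_t\otimes\pi)(\bar h^2/r_{\alpha_t})$. On $\{V\le a\}$, (3) provides the integrable envelope $e^{a/v_0}\bar h^2/r_*$. By (4), the variance tends to $\sigma_*^2$. On the same event, the Lindeberg sum at level $\iota$ is at most
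$$e^{a/v_0}(\eta_t\otimes\pi)\big(\bar h^2r_*^{-1}\,\mathbb I\{e^{a/v_0}|\bar h|/r_*>\iota\sqrt N\}\big),$$
which tends to zero by domination. Since $Z_t\to1$, the conditional Lindeberg theorem gives the first CLT.

Given $\mathcal F_{t_N}$, the resampled values of $h$ have variance tending to $\mathbb V_\pi(h)$ by (L), and satisfy Lindeberg's condition by domination. The conditional characteristic function of the normalized resampling error thus has a deterministic Gaussian limit. Hence the two variances add. □

## 5. Convergence of the weights.

We prove the following statement for individual models. Together with Lemma 3.1, it gives the sufficiency of all four conditions of Theorem 2.1.

THEOREM 5.1. *Under (A1), there are $\theta,c>0$ with the following property. If $L_N=\min\{\log N,-\log\varepsilon_N(\theta)\}$, then (L), (W) and (C) hold whenever $t_N\to\infty$ and either*

(i) $\log t_N\le c\sqrt{L_N\log N}$, *or*

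(ii) *(M$_s$) holds and $t_N\le N^{s+c}$, where $c$ may depend on $s$.*

5.1. *Regular steps.* Let $V_0=1+\max\{\log D,\max_{\mathscr S^{\max}}V\}$. By lower semicontinuity, there is $\kappa\in(0,1]$ such that $\Delta>6\kappa$ on the compact set $\{V\ge V_0\}$. For $\delta_1\in(0,1)$, define
$$\mathcal R=\{\delta_1\le r_j\le1/\delta_1\text{ for all }j\},\qquad\varphi_{d,\alpha}(x)=\int\mathbb I_{\mathcal R}(x,y)\frac{r_d}{r_\alpha}(x,y)\,\pi(dy)\le\delta_1^{-2}.$$
The integral $\pi(\varphi_{d,\alpha})$ is continuous in $\alpha$ and increases to $R_d(\alpha)$ as $\delta_1\downarrow0$. By Lemma 4.1 and compactness, we can fix $\delta_1$ so that $\bar\pi(\mathcal R)\ge1/2$ and
$$\sum_dv_d\log\pi(\varphi_{d,\alpha})\ge6\kappa\qquad\text{for all }v\in\mathcal V\text{ and }V(\alpha)\ge V_0.\tag{5}$$
For every $d$ and $\alpha$, we then have $\pi(\varphi_{d,\alpha})\ge\delta_1^2/2$.

Choose $\theta\le1/8$ with $1-2\theta\delta_1^{-4}\ge e^{-\kappa/4}$. From now on, $G=G(N^{-1/4},\theta)$, $g_t=\eta_t(G)$ and $g_{-1}=1$. Step $t\ge0$ is *regular* if both of the following hold.

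(a) If $g_t\ge N^{-1/4}$, then $\Gamma_t(G)\ge g_t/2$, and $\Gamma_t(\varphi_{d,\alpha})\ge e^{-\kappa}g_t\pi(\varphi_{d,\alpha})$ for all $d,\alpha$.

(b) For each $d$ with $\alpha_{t,d}\eta_t(\varphi_{d,\alpha_t})\ge N^{-1/2}$, we have $\Gamma_t^d\ge e^{-\kappa}\alpha_{t,d}\eta_t(\varphi_{d,\alpha_t})$.

Step $-1$ is regular if (a) holds.

LEMMA 5.2. *Given $\mathcal F_t$, step $t\ge0$ is regular with probability at least $1-Ce^{-c\sqrt N}$. Step $-1$ is regular with probability tending to one.*

PROOF. On $\mathcal R$, $|r_\alpha/r_\beta-1|\le\delta_1^{-2}\|\alpha-\beta\|_1$. So there is a fixed finite subfamily approximating each $\varphi_{d,\alpha}$ pointwise within factors $e^{\pm\kappa/4}$. It suffices to prove $\Gamma_t(\varphi)\ge e^{-\kappa/2}g_t\pi(\varphi)$ for $\varphi$ in this subfamily.

Keep only the pairs with parent in $G$ and $r_{\min}\ge N^{-1/4}$. The summands are at most $N^{1/4}\delta_1^{-2}$, and their mean is at least
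$$g_t\{\pi(\varphi)-\theta\delta_1^{-2}\}\ge e^{-\kappa/4}g_t\pi(\varphi).$$
For $\mathbb I_G$, the corresponding mean is at least $g_t(1-\theta-\varepsilon_N(\theta))\ge3g_t/4$. Thus (2) gives (a).

For (b), keep the pairs in $\mathcal R$ with label $d$. The summands are at most $1/\delta_1$ and have mean $\alpha_{t,d}\eta_t(\varphi_{d,\alpha_t})$, so (2) applies again. At step $-1$, use the ordinary LLN and the fact that $G$ increases with $N$. □

5.2. *A pathwise comparison.* Define
$$\xi_t=4\Gamma_t(G^c),\qquad X_{-1}=1,\qquad X_{t+1}=1+\xi_tX_t,$$
$$w_t=\log(X_{t-1}Z_{t-1}Z_t),\qquad W_{-1}=W_0=0,\qquad W_{t+1}=\max\{0,W_t+w_t-3\kappa\}\quad(t\ge0).$$
Let $\mathcal G_t$ be the event that every step $j<t$ is regular and satisfies
$$X_j\le N^{1/10},\qquad Z_j\le N^{1/10},\qquad W_j\le(v_0/12)\log N.$$
Put $V_1=V_0+6\kappa+\log(2/\delta_1^2)$.

LEMMA 5.3. *On $\mathcal G_t$, we have $1/g_t\le X_t$, $\eta_t\le2X_{t-1}\Gamma_{t-1}$ and $V(\alpha_t)\le V_1+W_t$.*

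PROOF. We argue by induction, starting from $g_{-1}=X_{-1}=1$ and $V(\alpha_0)=\log D$. On $\mathcal G_{t+1}$ we have $g_t\ge N^{-1/10}$, so (a) gives $Z_t\ge\Gamma_t(G)\ge1/(2X_t)$ and
$$\frac1{g_{t+1}}=1+\frac{\Gamma_t(G^c)}{\Gamma_t(G)}\le1+\frac{2\Gamma_t(G^c)}{g_t}\le X_{t+1}.$$
This proves the first two claims.

For $t\ge0$, property (a) at step $t-1$ gives, for all $d,\alpha$,
$$\eta_t(\varphi_{d,\alpha})\ge\frac{e^{-\kappa}\pi(\varphi_{d,\alpha})}{X_{t-1}Z_{t-1}}\ge cN^{-1/5}.$$
Let $v$ attain $V(\alpha_t)$. Since $V(\alpha_t)\le(v_0/10)\log N$, (3) shows that $\alpha_{t,d}\ge N^{-1/10}$ whenever $v_d>0$. For these $d$, (b) applies and yields
$$\alpha_{t+1,d}\ge e^{-2\kappa-w_t}\,\alpha_{t,d}\,\pi(\varphi_{d,\alpha_t}).$$
Take logarithms and average with weights $v_d$. Use (5) if $V(\alpha_t)\ge V_0$, and the lower bound $\delta_1^2/2$ otherwise. In both cases,
$$V(\alpha_{t+1})\le\max\{V(\alpha_t),V_1\}+w_t-4\kappa.\tag{6}$$
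This closes the induction, with one $\kappa$ to spare. □

Set $L=L_N/2$, which tends to infinity. Then $\mathbb E[\xi_j\mid\mathcal F_j]=4\varepsilon_N(\theta)\le e^{-L}$, and so $\mathbb EX_j\le1+2e^{-L}\le2$ for all $j$. Moreover,
$$W_t=\max_{0\le n\le t}\sum_{j=t-n}^{t-1}(w_j-3\kappa).$$
If $W_t>3a$, then for some $n\ge1$ one of the three sums of $\log X_{j-1}$, $\log Z_{j-1}$ and $\log Z_j$ exceeds $\kappa n+a$. A product of consecutive $Z_j$ has mean one, so each of the last two events has probability at most $e^{-\kappa n-a}$. The first is controlled by Lemma A.1. Summing over $n$ and using $\sqrt{n+a}\ge(\sqrt n+\sqrt a)/2$, we obtain, uniformly in $t$,
$$\mathbb P(W_t>3a)\le C\big(e^{-\kappa\sqrt{La}/12}+e^{-a}\big).\tag{7}$$

PROOF OF THEOREM 5.1. It is enough to show that $\mathbb P(\mathcal G_{t_N})\to1$. Indeed, Lemma 5.3 gives $\mathbb E[\eta_t(f);\mathcal G_t]\le4\pi(f)$ for $f\ge0$, and together with (7) it gives the tightness required by Proposition 4.2.

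For (i), use Lemma 5.2, Markov's inequality for $X_j$ and $Z_j$, and (7) with $a=(v_0/36)\log N$. Since $L_N\le\log N$, there is $c'>0$ such that
$$\mathbb P(\mathcal G_{t_N}^c)\le o(1)+Ct_Ne^{-c'\sqrt{L_N\log N}}.$$
Take $c<c'$. Part (ii) is proved in Appendix B. □

5.3. *The safeguarded algorithm.*

PROOF OF THEOREM 2.3. Define regular steps using $\hat\eta_j,\hat\alpha_j$ and $\hat g_j=\hat\eta_j(G)$. With probability tending to one, step $-1$ is regular and $Z_{-1}\le2$. On this event, at all times,
$$\hat g_j\ge\lambda/4,\qquad\hat\alpha_{j,d}\,\hat\eta_j(\varphi_{d,\alpha})\ge c\lambda^2,\qquad V(\hat\alpha_j)\le\log(D/\lambda).$$
The thresholds in (a) and (b) are therefore always met.

Fix $t$. By Lemma 5.2, the $2N$ steps preceding $t$ (all of them if $t\le2N$) are regular with probability tending to one, uniformly in $t$. If $t>2N$, restart the recursion for $X$ at $X_{t-2N}=4/\lambda$. The factor 4 in $\xi_j$ allows the induction of Lemma 5.3 to give $1/\hat g_j\le X_j/(1-\lambda)$. Its proof also gives $\eta_t\le4X_{t-1}\Gamma_{t-1}$, and (6) for $\hat\alpha_j$ with an extra term $-3\log(1-\lambda)\le\kappa$.

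If $t\le2N$, we conclude that $V(\hat\alpha_t)\le V_1+W_t$, as before. If $t>2N$, iterating from time $t-N$ gives
$$V(\hat\alpha_t)\le V_1+\max\Big\{\max_{0\le n\le N}\sum_{j=t-n}^{t-1}(w_j-3\kappa),\ \ \log\frac D\lambda+\sum_{j=t-N}^{t-1}(w_j-3\kappa)\Big\}.$$
For $j\ge t-N-1$, we have $\mathbb EX_j\le(1-e^{-L})^{-1}+4e^{-L(N-1)}/\lambda\le1+2e^{-L}$. So the first term in braces obeys (7). The same estimates with $\kappa/2$ in place of $\kappa$ show that $\sum_{j=t-N}^{t-1}w_j\le3\kappa N/2$ with probability tending to one. The second term is then negative.

Thus $V(\hat\alpha_t)$ is asymptotically tight, uniformly in $t$. Along any sequence of times, $\eta_t$ is dominated, and so is $\hat\eta_t$. Finally, $\hat\alpha_t-\alpha_t\to0$ and $\hat\eta_t(h)-\eta_t(h)\to0$ for integrable $h$. The proof of Proposition 4.2 therefore applies with $(\hat\eta_t,\hat\alpha_t)$ as the sampling states. □

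## 6. Counterexamples.

We prove the necessity statements using three kernels on a countable space. In this section, importance weights are computed from an unnormalized target $\tilde\pi$. This does not change $\eta_t$ or $\alpha_t$.

6.1. *The construction.* Fix $p\in(0,1/3)$ and start from $\Omega_0=\{1,2,3\}$, with kernels not depending on $x$. Let $q_1^0$ be uniform. For $d=2,3$, let $q_d^0$ give mass $1-2p$ to the point $d$ and mass $p$ to each other point. The target is $\pi^0=q^0_\beta=\sum_d\beta_dq_d^0$, where $\beta=(p,p,1-2p)$.

Given a finite model on $B\supset\Omega_0$, we enlarge it by a set $A=\{a,b\}$. For parameters $N$, $\varepsilon<1$ and $\Lambda>1$, put
$$\tau=\frac{\varepsilon}{N\Lambda},\qquad\zeta=\tau^3,\qquad\tilde\pi(a)=\varepsilon,\qquad\tilde\pi(b)=\zeta,$$
$$Q_d'(x,\cdot)=(1-\tau-\zeta)Q_d(x,\cdot)+\tau\delta_a+\zeta\delta_b\qquad(x\in B).$$
For $x\in A$, we use either $Q_d'(x,\cdot)=Q_d'(1,\cdot)$ (*type 0*), or
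$$Q_d'(x,\cdot)=\zeta Q_d(1,\cdot)+p_d\delta_a+(1-p_d-\zeta)\delta_b,$$
with $(p_1,p_2,p_3)=(\tau,\tau,\tau)$ (*type 1*) or $(1/2,\zeta,\zeta)$ (*type 2*). In every model, $\nu_0=Q_1(1,\cdot)$.

A move from $B$ to $a$ has importance weight $N\Lambda$. Moves within $B$ have weights bounded by a constant $M$ that depends only on the old model.

We keep the total added mass $m$ below a small constant $m_0(p)\le p$. All enlargements preserve the inequality $q_d\le3q_1$, and the identity $q_d(x,y)/q_1(x,y)=q_d^0(y)/q_1^0(y)$ for $y\in\Omega_0$. Since $\pi^0(2)\le3p$, it follows that, for every $x$,
$$\sum_y\tilde\pi(y)\frac{q_d(x,y)}{q_1(x,y)}\le c_d,\qquad\text{where }c_2=15p,\quad c_3=6.\tag{8}$$

The $q_d^0$ are linearly independent, so each model has a unique maximizer $\alpha^{\max}$. The added points contribute between $m\log\alpha_1$ and $m\log3$ to $(1+m)\bar\pi(\log(q_\alpha/q_1))$. Comparing $\alpha^{\max}$ with $\beta$ gives
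$$\mathrm{KL}(\pi^0\,\|\,q^0_{\alpha^{\max}})\le m\log(3/p).$$
We choose $m_0(p)$ so small that this forces $\alpha_d^{\max}\ge p/2$ for all $d$.

Below we show that every such finite model has enlargements, with $N$ arbitrarily large and $\varepsilon$ arbitrarily small, in which a specified failure occurs at time $t_N$ with probability at least $p/3$. Repeat the enlargement with rapidly increasing $N_k$. The kernels converge to positive Markov kernels on the union of the spaces, so (A1) holds, and the preceding properties persist.

In the limit model, a proposal from the $k$th space leaves it with a probability that does not depend on the parent or label, and is at most $\sum_{j>k}2/N_j$. Until this happens, the algorithm coincides with that of the $k$th model. If the $N_j$ grow fast enough, failure thus has probability at least $p/4$ at each $N_k$.

In all our choices, $\log(1/\tau)=O(\log N)$. Pairs whose newest point was added at stage $k$ have $\bar\pi$-mass at most $4\varepsilon_k$. On these pairs, $|\log q_d|\le C\log N_k$ if the $N_k$ grow fast enough. Hence (A2) can be arranged whenever $\varepsilon\log N\to0$.

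6.2. *Failure of the law of large numbers.* Let $\ell_N=1$ for the first claim of Theorem 2.2, and $\ell_N=\log N$ for the second. Suppose that $t_N/(N\ell_N)$ is unbounded, and put $T=\min(t_N,N^2)$. Along a subsequence, $\varrho=T/(N\ell_N)\to\infty$. Use type 1 with
$$\varepsilon=\varrho^{-1/3}/\ell_N,\qquad\Lambda=N\varrho^{1/3}.$$
Then $NT\tau\to\infty$ and $NT\zeta\to0$. With probability tending to one, no move from $A$ to $B$ occurs in the last $T$ steps, and one of the first $T-1$ of these steps proposes $a$.

After the first such step, $\eta(B)\le M/\Lambda$. At the next step, all parents lie in $A$ except with probability at most $NM/\Lambda\to0$. The population then stays in $A$. Thus $\eta_{t_N}(\Omega_0)=0$ with probability tending to one, although $\pi(\Omega_0)\ge1/2$. This completes the proof of Theorem 2.2. □

6.3. *Extinction of a useful kernel.* Suppose that a condition of Theorem 2.1 fails. We choose $\gamma\in(0,1]$ and the other parameters as follows.

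- In rows (i) and (ii), use type 2 with $\varepsilon=e^{-L}$ and $\Lambda=\exp\sqrt{8\gamma L\log N}$. For (i), take $\gamma=1$ and let $L\le\log\log N$ tend to infinity slowly. For (ii), take $L=2\log\log N$ and $\gamma$ small. In both cases we can ensure that $t_N\ge\Lambda^2$ along a subsequence.

- In rows (iii) and (iv), use type 0 with $\Lambda=N^\gamma$ and $\varepsilon=(N\Lambda)^{-s}(\log N)^{-2}$, where $s=0$ in row (iii). Choose $\gamma$ so that $t_N\ge N^{s+2\gamma(1+s)}$ along a subsequence. The kernels remain independent of $x$. Stage $k$ contributes $O((\log N_k)^{-2})$ to $\bar\pi(r_d^{-s})$, so (M$_s$) can be arranged.

In all cases, $(\Lambda/\varepsilon)\log N=o(t_N)$ along the subsequence. Take $p=e^{-18/\gamma}/480$. We show that $\alpha_{t_N,2}=0$ with probability at least $p/2-o(1)$ in the enlarged model. Since $\alpha_2^{\max}\ge p/2$, this will contradict (W) in the limit model.

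*The first large weight.* Let $\sigma$ be the first step with a proposal in $A$. It is geometric with parameter asymptotic to $\varepsilon/\Lambda$. Up to this step, the states can be coupled with a run of the old model that is independent of $\sigma$. That finite model satisfies every moment condition, so Theorem 5.1(ii) shows that $\alpha_\sigma$ converges to its maximizer.

Therefore, with probability at least $p/2-o(1)$, we have $\sigma\le(\Lambda/\varepsilon)\log N$ and exactly one proposal leaves $B$ at step $\sigma$, this proposal being $a$ with label 1. At time $t_1=\sigma+1$, we then have
$$\eta_{t_1}(B)\le M/\Lambda,\qquad\alpha_{t_1,2}+\alpha_{t_1,3}\le M/\Lambda.$$
We work conditionally on $\mathcal F_{t_1}$, on this event. Put $J=\lfloor(\gamma/6)\log N\rfloor$.

*The excursion, for type 2.* Call a move *ordinary* if it goes from $B$ to $B$, from $A$ to $b$, or from $A$ to $a$ with label 1. Other moves have probability at most $2\tau$, and $NJ\tau\to0$. So the next $J$ steps contain only ordinary moves, with probability tending to one.

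Mark sums over ordinary moves by $\circ$, and write $z_j=\eta_j(B)$. If $\alpha_{j,1}\ge1/2$, then (1) and (8) give
$$\mathbb E[\Gamma_j^\circ(B)\mid\mathcal F_j]\le2z_j,\qquad\mathbb E[\Gamma_j^{d,\circ}\mid\mathcal F_j]\le2c_d\alpha_{j,d}(z_j+N^{-2})\quad(d=2,3).$$
Moreover, $Z_j\ge\max(z_j,\varepsilon)/8$ except with conditional probability $e^{-\sqrt N}$. To see this, apply (2) to the moves within $B$ if $z_j\ge\varepsilon$. Otherwise apply it to the ordinary moves from $A$ to $a$, whose contributions are at most $4\varepsilon$ and have mean at least $\varepsilon/4$.

For each of $\Gamma^\circ_j(B)$, $\Gamma_j^{2,\circ}$ and $\Gamma_j^{3,\circ}$, form the running product of its ratios to its conditional means, with $0/0=1$. These are nonnegative martingales of mean one. By the maximal inequality, they all stay below $\log N$ with probability tending to one. Consequently, for $n\le J$, as long as $\alpha_{j,1}\ge1/2$ for $t_1\le j<t_1+n$,
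$$z_{t_1+n}\le\frac{M\log N}{\Lambda}\Big(\frac{16}\varepsilon\Big)^n,\qquad\alpha_{t_1+n,d}\le\frac{M\log N}\Lambda\prod_{j=t_1}^{t_1+n-1}16c_d\,\frac{z_j+N^{-2}}{\max(z_j,\varepsilon)}.$$
Let $\ell=\lfloor(\log\Lambda)/(4L)\rfloor$. We have $(16/\varepsilon)^\ell=\Lambda^{1/4+o(1)}$ and $M(\log N)/\varepsilon=\Lambda^{o(1)}$. The last fraction in the display is therefore at most $\Lambda^{-1/2}$ during the first $\ell$ steps, and it is always at most 2. Thus
$$\alpha_{t_1+n,d}\le M(\log N)(32c_d)^n\Lambda^{-1-\min(n,\ell)/2}\qquad(d=2,3).\tag{9}$$

*The excursion, for type 0.* Here the ordinary moves are those ending in $B$, and again no other move occurs in $J$ steps with probability tending to one. If $\alpha_{j,1}\ge1/2$, then $\mathbb E[\Gamma_j^{d,\circ}\mid\mathcal F_j]\le2c_d\alpha_{j,d}$, while (2) gives $Z_j\ge1/2$ except with probability $e^{-\sqrt N}$. The same martingale argument proves (9) with $\ell=0$.

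*Extinction.* For both types, $\Lambda^{1+\ell/2}=N^{\gamma+o(1)}$. Also $32c_d\le192$ and $192^J\le N^{0.9\gamma}$. The right side of (9) is thus $o(1)$, uniformly over $n\le J$. By induction, the condition $\alpha_{j,1}\ge1/2$ persists for all $J$ steps. Taking $n=J$ gives
$$\alpha_{t_1+J,2}\le(480p)^J\le e^{18/\gamma}N^{-3}.$$
With probability tending to one, no particle of the next step has label 2. The second weight is zero from then on, and $t_1+J+1\le t_N$. This completes the proof of Theorem 2.1. □

## 7. Conclusion and perspectives.

Under the hypotheses of [10], the mixture weights are guaranteed to be optimal for fewer iterations than any power of $N$, while the estimates remain consistent for order $N\log N$ iterations. Both ranges are exact. A vanishing defensive component gives optimality for arbitrarily long runs, with no loss in asymptotic variance.

The conditions are sharp over classes of models, and a particular model may have a longer horizon. We have not determined the best constant in Theorem 5.1 for a given model, nor the exact range of (L) under (M$_s$). Estimators that pool all iterations are also not covered.

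## APPENDIX A: THE AREA UNDER A CONTRACTING RECURSION

LEMMA A.1. *Let $0<\kappa\le1$ and $\varepsilon=e^{-L}$, with $\varepsilon^{1/3}\le\kappa/8$. Let $X_{j+1}=1+\xi_jX_j$ be an adapted process such that $\xi_j\ge0$, $\mathbb E[\xi_j\mid\mathcal F_j]\le\varepsilon$, $X_0\ge1$ and $\mathbb EX_0\le1+2\varepsilon$. Then, for $n\ge1$ and $a\ge0$,*
$$\mathbb P\Big(\sum_{j=0}^{n-1}\log X_j>\kappa n+a\Big)\le3n\exp\Big(-\frac\kappa6\sqrt{L(n+a)}\Big).$$

PROOF. Put
$$z=\sqrt{L(n+a)},\qquad\ell=\frac L{3z},\qquad b=e^{\ell z}=\varepsilon^{-1/3},\qquad f(x)=1+2\ell b(x-1),$$
and $Y_j=\min(\log X_j,z)$. From $e^y-1\le ye^y$, we get $e^{\ell Y_j}\le\min\{b,\,1+\ell b(X_j-1)\}$. Hence
$$e^{\ell Y_j}\,\mathbb E[f(X_{j+1})\mid\mathcal F_j]\le1+\ell b(X_j-1)+2\ell b^2\varepsilon X_j\le f(X_j)+\ell\kappa/4\le e^{\ell\kappa/4}f(X_j),$$
where we used $2b^2\varepsilon\le\kappa/4\le b$. Also $\mathbb Ef(X_0)\le1+4\ell b\varepsilon\le e^{\ell\kappa/4}$. Since $f(X_n)\ge1$, iteration gives $\mathbb E\exp(\ell\sum_{j<n}Y_j)\le e^{\ell\kappa n/2}$. Therefore
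$$\mathbb P\Big(\sum_{j<n}Y_j>\kappa n+a\Big)\le e^{-\ell\kappa(n+a)/2}=e^{-\kappa z/6}.$$
Finally, $\mathbb EX_j\le2$ for all $j$, so $Y_j\ne\log X_j$ for some $j<n$ with probability at most $2ne^{-z}$. □

## APPENDIX B: PROOF OF THEOREM 5.1(ii)

We must show that $\mathbb P(\mathcal G_{t_N})\to1$. The function $\psi(x)=\int r_{\min}(x,y)^{-s}\pi(dy)$ is $\pi$-integrable. By (1), the weights at step $j\ge0$ satisfy
$$\mathbb P\big(\max_i\omega_i>z\mid\mathcal F_j\big)\le Nz^{-1-s}\eta_j(\psi).\tag{10}$$
Set $\gamma=s/(8+8s)$ and $\gamma'=\min(\gamma/20,v_0/500)$. Call step $j\ge0$ a *shock* if some weight exceeds $N^{1-\gamma}$, and a *large shock* if some weight exceeds $N^{1+\gamma'}$.

Apply the upper bound in (2) to the weights truncated at these two levels, recalling that $\varepsilon_N(\theta)=O(N^{-s/4})$. Except with probability $O(e^{-N^c})$,
$$\begin{aligned}&Z_j\le e^{\kappa/2}\ \text{ and }\ \xi_j\le N^{-\gamma/2}&&\text{if step }j\text{ is not a shock},\\ &Z_j\le N^{2\gamma'}\ \text{ and }\ \xi_j\le4N^{2\gamma'}&&\text{if step }j\text{ is not a large shock}.\end{aligned}\tag{11}$$
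Step $-1$ is not counted as a shock. It satisfies (11) with probability tending to one, by the LLN and Markov's inequality.

Say that step $j$ *fails* in any of the following cases:

- it is not regular, or it violates (11);
- it is a large shock;
- it is a shock, and so is some step $i$ with $2\le j-i\le(\log N)^2$.

Let $\mathcal H_j$ be the event that no step before $j$ fails. On this event, shocks form clusters of one or two consecutive steps, at distances at least $(\log N)^2-1$ from each other.

By induction from (11), $X_{i+1}\le e^{\kappa/2}$ after a step that is not a shock, and $X_{i+1}\le N^{5\gamma'}$ after a shock. So $w_i\le3\kappa/2$ unless one of the steps $i-2,i-1,i$ is a shock, in which case $w_i\le9\gamma'\log N$. Each cluster affects at most four terms. It raises $W$ by at most $36\gamma'\log N<(v_0/12)\log N$, and $W$ returns to zero before the next cluster. Thus $\mathcal H_j\subset\mathcal G_j$.

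By Lemma 5.3, $\eta_j\le2X_{j-1}\Gamma_{j-1}$ on $\mathcal H_j$. Using (10), first with $\mathbb EX_{j-1}\le2$ and then with $X_{j-1}\le N^{5\gamma'}$ on $\mathcal H_{j-1}$, we obtain
$$\mathbb P(\mathcal H_j,\ \text{large shock at }j)\le CN^{-s-\gamma'},$$
$$\mathbb P(\mathcal H_j,\ \text{shock at }j\mid\mathcal F_{j-1})\le CN^{-7s/8+5\gamma'}\le CN^{-3s/4}.$$
A shock at step $i\le j-2$ is $\mathcal F_{j-1}$-measurable. Applying the last bound twice shows that $\mathcal H_j$ and shocks at both $i$ and $j$ occur together with probability at most $CN^{-3s/2}$. With Lemma 5.2, this gives
$$\mathbb P(\mathcal H_{t_N}^c)\le o(1)+Ct_N\big(N^{-s-\gamma'}+N^{-3s/2}(\log N)^2\big).$$
The right side tends to zero if $t_N\le N^{s+\gamma'/2}$. □
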